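# Lifetime of quasi-stationary states and glassy behaviour in the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

Systems with long-range interactions can stay away from Boltzmann–Gibbs equilibrium for times that grow with the number $N$ of particles. For the *Hamiltonian Mean Field* (HMF) model [1], Rapisarda and Pluchino [2] described these *quasi-stationary states* (QSS) numerically. They reported a lifetime diverging with $N$, a relation $\gamma=2/(3-q)$ between anomalous diffusion and the decay of velocity correlations, and a glassy phase with non-zero polarization. Later work identified homogeneous QSS with stable solutions of the Vlasov equation [3]. Formal kinetic theory predicts that their velocity distribution is *kinetically blocked* at times of order $N$ and relaxes at times of order $N^2$ [4,5].

Much less has been proved. The classical mean-field estimates [6] reach times of order $\log N$. The best lower bound on the lifetime that we know is $N^{1/8}$, obtained by Caglioti and Rousset [7] for data close to certain homogeneous states. Kinetic corrections have been derived up to a small power of $N$ near thermal equilibrium, and up to logarithmic times away from it [8].

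In this paper we prove longer lifetimes for the exact Hamiltonian dynamics with independently sampled initial data. The bound is $N^{3/10}$ for a wide range of water bags, including strongly magnetized ones, and $N^{5/7}/\log N$ for smooth stable homogeneous states. Near the Maxwellian it exceeds $N$, which gives a proof of kinetic blocking in that regime. We then draw the consequences for anomalous diffusion and for the glassy order parameter.

## The HMF model: two lower bounds on the QSS lifetime

Let $m=N^{-1}\sum_j e^{i\theta_j}$ and $M=|m|$. The Hamiltonian $H=\sum_j p_j^2/2+N(1-M^2)/2$ gives

$$\dot\theta_j=p_j,\qquad \dot p_j=F_j=\operatorname{Im}(m e^{-i\theta_j}).$$

The energy density is $U=H/N$ and the temperature is $T=N^{-1}\sum_j p_j^2=2U-1+M^2$. We write $z_j=(\theta_j,p_j)$, $\ell=\log N$ and $\langle\eta\rangle=(1+\eta^2)^{1/2}$. Throughout, $N$ is large and the constants $c,C>0$ do not depend on it.

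**Theorem 1.** *Let the $z_j(0)$ be independent, with a common density bounded by $f_{\max}$ and of bounded support. Let $\ell\le\bar t\le N$. With probability at least $1-e^{-\bar t}$, for all $0\le t\le\bar t$ and all rectangles $\mathcal R$ in the $(\theta,p)$ cylinder,*

$$\frac1N\#\{j:z_j(t)\in\mathcal R\}\le f_{\max}|\mathcal R|+C\,\bar t^{\,5/3}N^{-1/2}.$$

No stability is assumed, so the theorem holds through violent relaxation.

**Corollary.** *Take water-bag data with $U=0.69$ and initial magnetization $M_0\le0.84$. With probability tending to one, the system stays away from Boltzmann–Gibbs equilibrium up to time $cN^{3/10}$. If $M_0=0$, then $M\to0$ and $T\to0.38$ in probability, uniformly on any interval $0\le t\le o(N^{3/10})$.*

For homogeneous states we sample the rotators independently from $\mu=f(p)\,dp\,d\theta/2\pi$, with $f=e^{-\varphi}$. Put $\chi(s)=\int e^{isp}f\,dp$ and $K(s)=s\chi(s)/2$. We assume:

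1. $f,f',f'',f'''$ are integrable, and $f$ has a finite moment of some positive order.
2. $\varphi'(p)=\beta p+\psi(p)$, with $\beta\ge0$ and Sobolev norm $\|\psi\|_{H^{30}}\le\varepsilon$, where $1/N\le\varepsilon\le C$.
3. Penrose stability: $\int_0^\infty K(s)e^{-\lambda s}ds\ne1$ for $\operatorname{Re}\lambda\ge0$.

The first assumption gives $K\in L^1(\mathbb R)$. By the third and the Paley–Wiener theorem [9], $\delta_0-K$ has a convolution inverse $\Gamma$ on $[0,\infty)$ which is a finite measure. The constants below depend on $f$ only through the bounds in these assumptions and the total variation of $\Gamma$.

**Theorem 2.** *Let $\ell^2\le h\le N^{1/7}/\ell$ and $t_*=\varepsilon^{-1}(N^2h/\ell^2)^{1/3}$. There is an event $\Omega$, of probability at least $1-2/N$, on which for all $0\le t\le t_*$:*

*(a) $M(t)\le\sqrt{h/N}$, and the empirical distribution function of the momenta is uniformly within $C\sqrt{h/N}$ of that of $f$;*

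*(b) $\max_j|p_j(t)-p_j(0)|\le C\big[(h/N)^{1/3}+t\,(h/N)^{2/3}\ell^{1/2}\big]$.*

*Moreover, for every $t\le t_*$ and every measurable set $\mathcal A$ of $N$-body configurations,*

$$\mathbb P\big(\Omega\cap\{z(t)\in\mathcal A\}\big)\le e^{Ch}\,\mathbb P\big(z(0)\in\mathcal A\big).\tag{1}$$

For fixed $f$, the largest $h$ gives a lifetime of at least $cN^{5/7}/\log N$. The theorem covers the homogeneous Lynden-Bell states $f\propto(1+e^{\beta(p^2/2-e_F)})^{-1}$, which were proposed as the QSS in [10]. They are stable when $1+\frac12\int f'/p\,dp>0$ [3]. At $U=0.69$ this holds for large $\beta$, since the left side tends to $1-1/2.28$.

Now take $f\propto\exp(-\beta p^2/2-N^{-\alpha}\varphi_1)$, with $0<\beta<2$, a non-zero Schwartz function $\varphi_1$, and $3/7\le\alpha<1/2$. The constants are uniform because $\int_0^\infty|K|\to\beta/2<1$. With $h=N^{1-2\alpha}/\ell$, the error in (a) is $o(N^{-\alpha})$. The deviation from the Maxwellian, of order $N^{-\alpha}$, therefore survives unchanged up to time

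$$t_*\asymp N^{1+\alpha/3}/\log N\gg N .$$

## Water-bag initial conditions: counting the histories of the mean field

In a prescribed field the rotators are independent and their flow preserves area. We show by a covering argument that there are too few possible fields to spoil this.

*Proof of Theorem 1.* Energy conservation bounds $T$, hence also $|\dot m|$ and $|\ddot m|$. Each rotator satisfies

$$\frac d{dt}\Big[\frac{p^3}3-p\operatorname{Re}(me^{-i\theta})-\operatorname{Im}(\dot me^{-i\theta})\Big]=-F\operatorname{Re}(me^{-i\theta})-\operatorname{Im}(\ddot me^{-i\theta}).$$

The right side is bounded, so $|p_j|\le p_{\max}=C\bar t^{\,1/3}$ on $[0,\bar t]$.

The equations of motion can then be solved in a complex disc of radius $c/p_{\max}$ around each real time, with $|\operatorname{Im}\theta_j|\le1$. In this disc $m$ is holomorphic and $|m|\le e$.

Divide $[0,\bar t]$ into $O(p_{\max}\bar t)$ intervals of half that radius. On each, replace $m$ by its Taylor polynomial of degree $O(\bar t)$ in the rescaled time, with coefficients rounded to precision $e^{-C\bar t}$. This produces a deterministic family of at most $\exp(C\bar t^{\,10/3})$ fields, one of which is within $e^{-6\bar t}$ of $m$. By Gronwall's inequality, rotators driven by that field stay within $e^{-5\bar t}\le N^{-5}$ of the true ones.

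Fix a field in the family, a time and a rectangle. The driven rotators are independent, with density at most $f_{\max}$. By Hoeffding's inequality, their fraction in $\mathcal R$ exceeds $f_{\max}|\mathcal R|+x$ with probability at most $e^{-2Nx^2}$.

Take $x=C\bar t^{\,5/3}N^{-1/2}$. Sum over the family, and over times and rectangles on a grid of mesh $N^{-3}$ in $|p|\le p_{\max}+1$. Passing to arbitrary times and rectangles enlarges the areas by $O(1/N)$. ∎

*Proof of the Corollary.* The water bag is uniform on $|\theta|\le\theta_*$, $|p|\le p_*$, with $M_0=\sin\theta_*/\theta_*$ and $p_*^2=1.14+3M_0^2$. If $M_0\le0.84$, then $\theta_*>1$, and

$$f_{\max}=\tfrac14\,(1.14\,\theta_*^2+3\sin^2\theta_*)^{-1/2}<0.139 .$$

The equilibrium density has maximum $e^x/(2\pi I_0(x)\sqrt{2\pi T})$, where $x=M/T$ and $M=I_1(x)/I_0(x)$ [1]. The equilibrium energy decreases with $x$ and equals $0.698\ldots$ at $x=0.6$. Hence $x>0.6$ and $T<1/2$, and the maximum exceeds $0.149$. For $t\le cN^{3/10}$, Theorem 1 shows that a small fixed rectangle around this maximum, wherever it is centred, lacks a fixed fraction of its equilibrium population.

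For $M_0=0$, consider any weak limit of the empirical measures at times $o(N^{3/10})$, on the events of Theorem 1. Its density is at most $1/(4\pi p_*)$. Write its angular density as $(1+w)/2\pi$, with $w\ge-1$. At each angle the kinetic energy is smallest when the lowest momenta are filled. Denoting angular averages by a bar, we get

$$T\ge\frac{p_*^2}3\,\overline{(1+w)^3}\ge\frac{p_*^2}3\big(1+2\overline{w^2}\big)\ge\frac{p_*^2}3(1+4M^2).$$

Energy conservation gives $T\le p_*^2/3+M^2$ in the limit. Since $p_*^2=1.14>3/4$, we must have $M=0$. The identity $T=2U-1+M^2$ at finite $N$ gives the plateau temperature. ∎

## Homogeneous states: an almost conserved quantity

The initial $N$-body density is proportional to $e^{-S}$, with $S=\sum_j\varphi(p_j)$. By Liouville's theorem, rare configurations remain rare as long as $S$ changes little. This principle also underlies the relative entropy method [11]. We add a correction to $S$, in the spirit of the modified energies used for quasi-invariant measures of wave equations [12].

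Define $Z_k(\eta)=N^{-1}\sum_j e^{ik\theta_j+i\eta p_j}$, so that $m=Z_1(0)$ and $Z_{-k}(\eta)=\overline{Z_k(-\eta)}$. Exactly,

$$\dot Z_k=k\,\partial_\eta Z_k+\frac\eta2\,(mZ_{k-1}-\bar mZ_{k+1}).\tag{2}$$

We measure fluctuations by the Hilbert norm $a$ of the vector $\mathbf Z=\sqrt N(m,Z_1,Z_2)$, and by a norm $a_0$ for the zero mode:

$$a^2=N|m|^2+N\sum_{k=1,2}\int_{\mathbb R}\frac{|Z_k|^2}{\langle\eta\rangle^{14}}d\eta,\qquad a_0^2=N\int_{\mathbb R}\frac{|Z_0-\chi|^2}{\langle\eta\rangle^{16}}d\eta .$$

With $*$ denoting convolution over $[0,\eta]$, put

$$J=mZ_{-1}-\bar mZ_1=\frac{2i}N\sum_jF_je^{i\eta p_j},\qquad Q=Z_1*Z_{-1},\qquad \tilde K=\frac\eta2(Z_0-\chi),$$

$$R_3=\frac m2\,(\eta Z_{-2})*Z_1-\frac{\bar m}2\,(\eta Z_2)*Z_{-1}.$$

When (2) is inserted in $\dot Q$, the transport terms form a total derivative in the integration variable and give $-J$. Thus

$$\dot Q=-J+(K+\tilde K)*J+R_3 .$$

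Equivalently, $J=\Gamma*(R_3-\dot Q+\tilde K*J)$. Substituting this equation once into itself gives

$$J=-\frac d{dt}\big[\Gamma*Q+\Gamma*\Gamma*\tilde K*Q\big]+\Gamma*R_3+R_4,$$

where

$$R_4=\Gamma*\Gamma*\big[(\eta^2J/4)*Q+\tilde K*R_3+\tilde K*\tilde K*J\big].$$

Write $\psi(p)=\operatorname{Re}\int_0^\infty e^{i\eta p}\nu(\eta)\,d\eta$, so that $\int\langle\eta\rangle^{26}|\nu|\le C\varepsilon$. Then

$$\dot S=\frac d{dt}\frac{\beta NM^2}2+\frac N2\operatorname{Im}\int\nu J\,d\eta .$$

We therefore define

$$G=S-\frac{\beta NM^2}2+\frac N2\operatorname{Im}\int\nu\,\big[\Gamma*Q+\Gamma*\Gamma*\tilde K*Q\big]d\eta,\qquad Y=\frac N2\operatorname{Im}\int\nu\,(\Gamma*R_3)\,d\eta .$$

The Cauchy–Schwarz inequality in each convolution produces at most a factor $\langle\eta\rangle^{26}$. Using also $|\tilde K|\le\eta$ for the first bound, we obtain

$$|G-S|\le Ca^2,\qquad |Y|\le\frac{C\varepsilon a^3}{\sqrt N},\qquad|\dot G-Y|\le\frac{C\varepsilon(a+a_0)^4}N,\qquad|\dot a_0|\le\frac{Ca^2}{\sqrt N}.\tag{3}$$

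The absence of a quadratic term in $\dot G$ is the microscopic form of kinetic blocking. The cubic term $Y$ is *odd* under the reflection $\theta_j\to-\theta_j$ of all angles, and we will show that it averages out in time.

## Homogeneous states: linear response and control of the fluctuations

We work on time blocks of half-length $L$, with

$$L=(N/h)^{1/3}/\ell,\qquad\Delta=\sqrt{hL/N},\qquad\kappa=L\Delta=\ell^{-3/2}.$$

Note that $h^2\le L$. The scale $N^{1/3}$, and the use of time averages of the force to reach it, also appear in the work of Bodineau and Le Bris on a tagged particle in a free gas [13].

Let $\mu_N$ be the empirical measure at time zero. The operator $\Lambda=(1-\partial_\theta^2)(1-L^{-2}\partial_p^2)$ has Green function

$$g(\theta,p)=\frac{\cosh(\pi-|\theta|)}{2\sinh\pi}\,\frac L2e^{-L|p|}.$$

Let $\rho$ be the phase-space convolution of $g$ with $\mu_N-\mu$. For $0\le t\le L$ define

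$$\Phi_t=\max\Big\{\frac{\|\rho\|_\infty+\|\rho\|_2}\Delta,\ \sup_{|s|\le t,\ \omega\in\mathbb R}\frac1\Delta\Big|\int_0^sm\,e^{-i\omega r}dr\Big|,\ \sup_{|s|\le t}\frac{a(s)}{\sqrt h},\ \frac{\|a\|_{L^4[-t,t]}}{C_1L^{1/4}}\Big\}.$$

The constant $C_1\ge1$ is fixed below. We denote by $\partial_v$ the derivative with respect to the initial angles in a direction $v\in\mathbb R^N$, and by $|v|$ the Euclidean norm.

**Lemma 1.** *If $\Phi_t<2$, then for $k=1,2$ and all real $\eta$,*

$$\|\partial_vZ_k(\eta)\|_{L^2[-t,t]}+\|\partial_vZ_k(\eta)\|_{L^\infty[-t,t]}\le C\langle\eta\rangle^6|v|/\sqrt N .$$

*Proof.* We treat $[0,t]$; negative times are symmetric.

*Test rotators.* A rotator starting at $z=(\theta_0,p_0)$ in the actual field $m$ has angle $\theta(s;z)=\theta_0+p_0s+y(s;z)$, where

$$\dot y(s)=\operatorname{Im}\int_0^sm\,e^{-ip_0r}e^{-i\theta_0-iy}dr .$$

Let $[w]=\sup|w|+L\sup|\dot w|$, and let $D$ be any product of the derivatives $\partial_{\theta_0}$ and $L^{-1}\partial_{p_0}$. Call $w$ *slow of size $x$* if $[Dw]\le Cx$ for all $D$ of order at most four.

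Integration by parts gives $|\int_0^sme^{-ip_0r}w\,dr|\le C\Delta[w]$. Hence $[y]\le C\kappa(1+[y])$, so $[y]\le C\kappa$. Differentiating, and using $[r/L]\le2$, we find by induction that $[Dy]\le C\kappa$ at every fixed order. In particular

$$|\dot y|\le C\Delta.\tag{4}$$

Since $L|m|\le2\kappa$, the function $\dot y$ is also slow of size $\kappa$. So are $u-1$ and $\dot u$, where $u=\partial_{\theta_0}\theta$.

*Two estimates.* Let $w$ be slow of size one and $k\in\{\pm1,\pm2\}$. For $\xi\in L^2[r,r']$ put $\Xi(z)=\int_r^{r'}\xi(s)e^{ikp_0s}w(s;z)\,ds$. Integrating by parts,

$$|D\Xi|\le C\Big|\int_r^{r'}\xi e^{ikp_0s}ds\Big|+\frac CL\int_r^{r'}\Big|\int_r^{s'}\xi e^{ikp_0s}ds\Big|ds' .$$

Plancherel's theorem then gives

$$\|D\Xi\|_{L^2(dz)}\le C\|\xi\|_2.\tag{5}$$

Next, for any smooth $W$ with bounded derivatives,

$$\Big|\int W\,d(\mu_N-\mu)\Big|=\Big|\int\rho\,\Lambda W\,dz\Big|\le2\Delta\min(\|\Lambda W\|_1,\|\Lambda W\|_2).\tag{6}$$

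Both estimates are deterministic, so they apply although $m$ depends on the sample. Together they give $\int|\Xi|^2d\mu_N\le C\|\xi\|_2^2$.

*The variational equation.* Let $b=\partial_vm$ and $B(s;z)=\int_0^su\operatorname{Im}(be^{-i\theta})\,dr$. The function $u$ solves the linearized one-rotator equation, so variation of constants gives

$$\partial_v\theta_j=v_ju+u\int_0^sBu^{-2}dr\qquad\text{at }z=z_j(0).$$

By (5), $\|DB(s)\|_{L^2(dz)}\le C\|b\|_2$. Put $E=e^{ik\theta+i\eta p}$ and $\tilde E=iE(ku+\eta\dot u)$. Each is $e^{ikp_0s}$ times a slow function of size $\langle\eta\rangle^6$. We omit this factor in the bounds that follow. With

$$E_b=\tilde E\int_0^sBu^{-2}dr+i\eta EB/u,$$

we have

$$\partial_vZ_k=\frac1N\sum_jv_j\tilde E(s;z_j(0))+\int E_b\,d(\mu_N-\mu)+\int E_b\,d\mu.\tag{7}$$

The first term is at most $C|v|/\sqrt N$ pointwise. Pairing it with $\xi(s)$, and using Cauchy–Schwarz and the bound on $\int|\Xi|^2d\mu_N$, gives the same bound in $L^2$.

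For the second term we use the $L^2$ form of (6). Pointwise in $s$, the two parts of $E_b$ contribute at most $CL\Delta\|b\|_2$ and $C\Delta\|b\|_2$. The latter part thus has $L^2$ norm at most $C\sqrt L\Delta\|b\|_2$. Pairing the former with $\xi$ gives

$$\int_0^tdr\int\Big(\int_r^t\xi\tilde E\,ds\Big)B(r)u(r)^{-2}\,d(\mu_N-\mu).$$

By (5) and the $L^1$ form of (6), this is at most $CL\Delta\|\xi\|_2\|b\|_2$. The second term is therefore $O(\kappa\|b\|_2)$ in both norms.

For the third term, note that $E_b$ is the response of $E$ to the perturbation $-\operatorname{Re}(be^{-i\theta})$ of the one-rotator Hamiltonian. Since the flow is canonical,

$$E_b=\partial_{p_0}E\,\partial_{\theta_0}W-\partial_{\theta_0}E\,\partial_{p_0}W,\qquad W=\int_0^s\operatorname{Re}(be^{-i\theta})\,dr .$$

As $\partial_{\theta_0}W=B$, integration by parts yields

$$\int E_b\,d\mu=-\frac1{2\pi}\int f'(p_0)E(s)B(s)\,dz .$$

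This is at most $C\|b\|_2$ pointwise. If $y$ is replaced by zero, it equals $\int_0^sK(s-r+\eta)b(r)\,dr$ for $k=1$, and vanishes for $k=2$.

The error made in this replacement acts on $b$ and $\bar b$ through kernels restricted to $r<s$. Without that restriction, the kernels are bounded by $C\kappa$ because $f'\in L^1$. Their $L^2$ operator norms are at most $C\kappa$ by (5), because $f'\in L^\infty$.

Split the triangle $r<s$ into $O(\log L)$ dyadic layers, each made of rectangles with disjoint projections, and a remainder within $|s-r|\le1$. Each layer and the remainder have norm $O(\kappa)$. The error is therefore $O(\kappa\ell\|b\|_2)$ in $L^2$.

Taking $k=1$ and $\eta=0$ in (7), we conclude that

$$\|b-K*b\|_2\le C|v|/\sqrt N+C\kappa\ell\|b\|_2 .$$

Since $\kappa\ell\to0$, applying $\Gamma$ gives $\|b\|_2\le C|v|/\sqrt N$. Inserting this in the preceding bounds proves the lemma. ∎

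We will use two standard facts about the uniform measure on the $N$-torus [14]. A real $\lambda$-Lipschitz function differs from its mean by more than $x$ with probability at most $2e^{-cx^2/\lambda^2}$. Its variance is at most the mean square of its gradient.

Fix $d\ge2$ such that $\mu(|p|>N^d)\le N^{-2}$, and call a configuration *moderate* if $\max_j|p_j|\le2N^d$.

**Lemma 2.** *There are $c_0>0$ and a set $\mathcal B$ with $\mu^{\otimes N}(\mathcal B)\le e^{-c_0h}$ such that every moderate initial configuration outside $\mathcal B$ satisfies*

$$\Phi_L\le1,\qquad\sup_{|s|\le L}a_0(s)\le C\sqrt h,\qquad|G(s)-G(-s)|\le3\varepsilon\Delta\quad(0\le s\le L).$$

*Proof.* For moderate configurations, all quantities involved are Hölder continuous in their parameters, with constants polynomial in $N$. Suprema can thus be checked on grids of polynomial size. Since $h\ge\ell^2$, a union bound over such a grid only changes the constant in $e^{-ch}$. Frequencies $|\omega|>N^{d+2}$ are negligible by integration by parts, and $\rho$ is negligible for $|p|>3N^d$.

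*Time zero.* We have $\sup g+\|g\|_2^2\le CL$. Bernstein's inequality for $\rho(z)$, and the bounded-differences inequality for $\|\rho\|_2$, $a(0)$ and $a_0(0)$, show that $\Phi_0\le1/4$ and $a_0(0)\le\sqrt h$, except with probability $e^{-ch}$.

*A cutoff.* Now condition on the initial momenta. On the open set $\{\Phi_t<2\}$, Lemma 1 gives

$$\|\partial_v\mathbf Z\|_{L^2[-t,t]}+\|\partial_v\mathbf Z\|_{L^\infty[-t,t]}\le C|v|.\tag{8}$$

Since $|\partial_\theta g|\le g$, Cauchy–Schwarz also gives $\|\partial_v\rho\|_\infty+\|\partial_v\rho\|_2\le C\sqrt{L/N}\,|v|$ there. Each entry of $\Phi_t$ is therefore locally $C/\sqrt h$-Lipschitz on this set. For the last entry we use (8) and $h\le\sqrt L$.

It follows that

$$\zeta_t=\min\{1,(2-\Phi_t)_+\}$$

is $C/\sqrt h$-Lipschitz on the whole torus. It is invariant under a common rotation of the angles. It is also invariant under their reflection, which reverses time.

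*The bound on $\Phi_L$.* The variables

$$\frac{\zeta_t}\Delta\int_0^sme^{-i\omega r}dr,\qquad\frac{\zeta_t\,a(s)}{\sqrt h},\qquad\frac{\zeta_t\|a\|_{L^4[-t,t]}}{C_1L^{1/4}}\qquad(|s|\le t)$$

are $C/\sqrt h$-Lipschitz, with $C$ independent of $C_1$. We estimate their means.

The first has mean zero by rotation invariance, and so does $\zeta_t\mathbf Z(s)$. The variance inequality for each component of the latter, with Lemma 1, gives $\mathbb E(\zeta_ta(s))^2\le C$. Thus the second has mean $O(h^{-1/2})$. Since $\zeta_ta(s)$ is $C$-Lipschitz, its fourth moment is bounded as well. The third therefore has mean at most $C/C_1$, and we fix $C_1$ to make this at most $1/8$.

Each variable consequently exceeds $1/4$ in modulus with probability at most $e^{-ch}$. If $\Phi_0\le1/4$ and $\Phi_L>1$, there is a grid time with $1/2\le\Phi_t\le1$. At that time $\zeta_t=1$, and one of the grid variables exceeds $1/4$. Hence $\Phi_L\le1$, except with probability $e^{-ch}$. The bound on $a_0$ follows from (3), because $Lh/\sqrt N\le\sqrt h$.

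*The drift of $G$.* Let $X_s=\int_{-s}^sY\,dr$. Reflection of the initial angles maps the trajectory to $(-\theta(-r),p(-r))$, so $X_s$ is odd. On $\{\Phi_L<2\}$, the trilinearity of $Y$ and (8) give

$$|\partial_vX_s|\le\frac{C\varepsilon}{\sqrt N}\|a\|_{L^4}^2\|\partial_v\mathbf Z\|_{L^2}\le\frac{C\varepsilon\Delta}{\sqrt h}|v| .$$

Truncate $X_s/(\varepsilon\Delta)$ to $[-1,1]$ and multiply it by $\zeta_L$. The result is odd, hence of mean zero, and is $C/\sqrt h$-Lipschitz. So $|X_s|<\varepsilon\Delta$ on $\{\Phi_L\le1\}$ at all grid times, except with probability $e^{-ch}$. By (3), the remaining part of $G(s)-G(-s)$ is $O(\varepsilon Lh^2/N)=o(\varepsilon\Delta)$. ∎

*Proof of Theorem 2.* Liouville's theorem gives, for any $t$, $x$ and $\mathcal A$,

$$\mathbb P\big(z(t)\in\mathcal A,\ S(t)-S(0)\le x\big)\le e^x\mu^{\otimes N}(\mathcal A).\tag{9}$$

Fix a sufficiently fine time grid of polynomial size in $[0,t_*]$. Let $\Omega$ be the event that:

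- $\max_j|p_j(0)|\le N^d$ and $a(0)^2\le h/\sqrt\ell$;
- at no grid time do we have both $z(t)\in\mathcal B$ and $S(t)-S(0)\le c_0h/2$.

By the choice of $d$, the bounded-differences inequality and (9), its probability is at least $1-3/(2N)$. On $\Omega$ the configuration remains moderate, because $|F_j|\le1$ and $t_*\le N^2$.

We construct grid times $t_0=0<t_1<\cdots$ with $z(t_n)\notin\mathcal B$ and $L/2\le t_{n+1}-t_n\le L$. Suppose $t_0,\dots,t_n\le t_*$ have been found. On $[-L,L]$, (3) gives

$$|G(t)-G(0)|\le C\varepsilon Lh^{3/2}/\sqrt N=o(h).$$

For each later block, Lemma 2 compares $G(t_i+s)$ with $G(t_i-s)$, which is already controlled. Since $n\le2t_*/L$ and $\varepsilon\Delta t_*/L=h\ell^{-1/6}$, we obtain

$$|G(t)-G(0)|\le o(h)+3n\varepsilon\Delta=o(h)\qquad(-L\le t\le t_n+L).$$

If $t_n+L\ge t_*$, we stop. Otherwise, the $L^4$ bound in $\Phi_L$ provides a grid time $t_{n+1}\in[t_n+L/2,t_n+L]$ with $a(t_{n+1})\le C$. By (3), $S(t_{n+1})-S(0)=o(h)$. The definition of $\Omega$ then gives $z(t_{n+1})\notin\mathcal B$, and the induction continues.

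The blocks cover $[0,t_*]$, and on them $a\le\sqrt h$. This proves the bound on $M$ and gives $S(t)-S(0)\le Ch$, so (1) follows from (9). Summing (4) over the blocks proves (b).

Finally, under $\mu^{\otimes N}$ the empirical distribution function errs by more than $x$ with probability at most $2e^{-2Nx^2}$ (the Dvoretzky–Kiefer–Wolfowitz inequality [15]). Apply (1) with $x=C\sqrt{h/N}$, for a large $C$, on a time grid of mesh $1/N$. Removing these exceptional events from $\Omega$ completes the proof of (a). ∎

## Connections to Tsallis thermostatistics

Theorem 2 applies to the $q$-Gaussians

$$f\propto[1+(q-1)\beta_qp^2/2]^{-1/(q-1)},\qquad1<q<3 .$$

They satisfy the first two assumptions with $\beta=0$. They are also mixtures of Gaussians whose inverse variances have mean $\beta_q(3-q)/2$. Hence $K\ge0$ on $[0,\infty)$ and $\int_0^\infty K=\beta_q(3-q)/4$. Every $q$-Gaussian with $\beta_q(3-q)<4$ therefore lives for at least $cN^{5/7}/\log N$. This longevity is shared by all the stable states of Theorem 2, so it does not single out Tsallis statistics.

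The $\gamma$–$q$ relation of [2] concerns the quantities

$$\mathcal C(t)=\frac1N\sum_jp_j(t)p_j(0),\qquad\sigma^2(t)=\frac1N\sum_j[\theta_j(t)-\theta_j(0)]^2\sim t^\gamma .$$

Fix any $f$ in Theorem 2 with finite second moment $T_0$, and take $h=\ell^2$. By (b), every momentum changes by $O(\ell^{-1/6})$ up to time $N^{2/3}/\ell^2$. The law of large numbers then gives, in probability,

$$\mathcal C(t)\to T_0,\qquad\sigma^2(t)/t^2\to T_0\qquad\text{uniformly for }0<t\le N^{2/3}/\log^2N .$$

On this diverging window the correlations do not decay and $\gamma=2$. For these states, a $q$-exponential decay or an exponent $\gamma<2$ can only describe later times, and neither survives if $N\to\infty$ is taken first. This agrees with the formal theory of [4]. It complements the objection to the $\gamma$–$q$ relation in [16], which assumes stationarity and the fitted form of $\mathcal C$.

## Links to glassy systems

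The glassy phase of [2] is characterized by a vanishing magnetization together with a non-zero *polarization*

$$\mathcal P=\frac1N\sum_j\Big|\frac1\tau\int_{t_0}^{t_0+\tau}e^{i\theta_j}dt\Big| .$$

Let $\bar M$ be the average of $M$ over the same window.

**Theorem 3.** *(a) For the initial data of Theorem 1, and all $N$, $t_0$ and $\tau$ such that $x=\mathbb E\bar M+1/\tau\le1/2$, we have $\mathbb E\mathcal P\le C/\log(1/x)$.*

*(b) For any initial data with uniformly bounded momenta and $M(0)\to M_0>0$, and any fixed window, $\liminf_N\bar M>0$.*

*Proof.* For $0<s<1$,

$$\frac d{dt}\frac{p\,e^{i\theta}}{p^2+s^2}=ie^{i\theta}\Big(1-\frac{s^2}{p^2+s^2}\Big)+Fe^{i\theta}\frac{s^2-p^2}{(p^2+s^2)^2}.$$

Averaging over the window and using $|F|\le M$ gives

$$\mathbb E\mathcal P\le\sup_t\mathbb P\big(|p_1(t)|\le\sqrt s\big)+s+\frac{\mathbb E\bar M}{s^2}+\frac1{s\tau}.$$

The $N$-body entropy is conserved. By subadditivity, the entropy of one rotator is at least $-\log f_{\max}$ at all times. Its second moment is bounded by the energy. Its relative entropy with respect to a uniform angle and a standard Gaussian momentum is therefore bounded. The entropy inequality gives $\mathbb P(|p_1|\le\sqrt s)\le C/\log(1/s)$, and the choice $s=x^{1/3}$ proves (a).

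For (b), the proof of Theorem 1 shows that the functions $m$ are holomorphic and uniformly bounded on a fixed complex neighbourhood of $[0,t_0+\tau]$. If $\bar M\to0$ along a subsequence, Montel's theorem gives a holomorphic limit that vanishes on the window, hence identically. This contradicts $M_0>0$. ∎

No water bag with $M_0<1$ can therefore have $M\to0$ while keeping a finite polarization over long windows, at any stage of its evolution. This is consistent with the disappearance of the effect below $M_0=1$ reported in [2]. For $M_0=1$, the reported law $M\sim N^{-1/6}$ cannot persist on a fixed window. The case of $M_0=1$ with windows that grow or recede with $N$ remains open.

## Conclusions

The divergence of the QSS lifetime has been proved here with exponent $3/10$ for the water bags with $M_0\le0.84$ at $U=0.69$. For smooth stable homogeneous states the exponent is $5/7$, up to a logarithm, and near the Maxwellian it approaches $7/6$. The earlier exponent for homogeneous states was $1/8$. The same analysis gives a long ballistic regime, and excludes the proposed glassy phase for every water bag with $M_0<1$.

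These results are asymptotic lower bounds, with constants not adapted to the sizes used in simulations. The lifetime $N^2$ predicted for homogeneous states remains unproved, and the model with variable interaction range is not treated.

## References

[1] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[2] A. Rapisarda and A. Pluchino, Europhys. News **36**, 202 (2005).

[3] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).

[4] F. Bouchet and T. Dauxois, Phys. Rev. E **72**, 045103(R) (2005).

[5] J.-B. Fouvry, B. Bar-Or and P.-H. Chavanis, arXiv:1907.07213.

[6] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[7] E. Caglioti and F. Rousset, J. Stat. Phys. **129**, 241 (2007); see also the discussion in K. Jain, F. Bouchet and D. Mukamel, arXiv:0709.1361.

[8] M. Duerinckx and L. Saint-Raymond, arXiv:1911.10151; M. Duerinckx, arXiv:1912.01366.

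[9] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge, 1990), Ch. 2.

[10] A. Antoniazzi, D. Fanelli, J. Barré, P.-H. Chavanis, T. Dauxois and S. Ruffo, Phys. Rev. E **75**, 011112 (2007).

[11] P.-E. Jabin and Z. Wang, arXiv:1511.03769.

[12] N. Tzvetkov, Forum Math. Sigma **3**, e28 (2015). The iteration over time blocks follows an idea of J. Bourgain, Commun. Math. Phys. **166**, 1 (1994).

[13] T. Bodineau and P. Le Bris, arXiv:2602.16440.

[14] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[15] P. Massart, Ann. Probab. **18**, 1269 (1990).

[16] A. Antoniazzi, D. Fanelli and S. Ruffo, arXiv:0711.1660.
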